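\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\tR}{\widetilde{\mathbb R}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SWF}{\mathrm{SWF}}
\newcommand{\Pin}{\mathrm{Pin}}

\title[Stabilization of closed 4-manifolds]
{Equivariant Seiberg--Witten theory and the stabilization of closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the $\Pin(2)$-equivariant Seiberg--Witten invariants of closed spin
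4-manifolds with $b_1=0$ and the same intersection form. In every expected
dimension, their difference vanishes in complex bordism after one stabilization,
and in real K-theory after three. The full Bauer--Furuta invariant can
distinguish two closed simply connected spin 4-manifolds with the same form after
one stabilization only if the $3/2$-conjecture is false.
\end{abstract}

\maketitle

\section*{Table of Contents}

\noindent 1. Introduction

\noindent 2. Preliminaries

\noindent 3. The difference class

\noindent 4. Low dimensions

\noindent 5. Complex bordism and real K-theory

\noindent 6. Equivariant Floer homology

\noindent 7. Invariance

\noindent Appendix A. Formal differences of long lifetime

\section{Introduction}

The Seiberg--Witten Floer homology of a rational homology sphere depends on the
metric if the reducible solution is discarded. Wang and Ye \cite{WY} proposed to
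divide only by based gauge transformations, so that the reducible solution and
the circle of constant gauges remain part of the theory. The same choice
underlies the Bauer--Furuta invariant \cite{BF} and Manolescu's Floer spectrum
\cite{M1}. For a spin structure the circle is enlarged to $\Pin(2)$, and this
symmetry is responsible for Furuta's $10/8$-theorem \cite{Fu} and for the
disproof of the triangulation conjecture \cite{M2}.

It is natural to try the same symmetry on Wall's stabilization problem. By
\cite{W}, homeomorphic closed simply connected smooth 4-manifolds become
diffeomorphic after sufficiently many \emph{stabilizations}, i.e.\ connected sums
with $S^2\times S^2$. The problem is whether one stabilization always suffices.
The circle-equivariant invariants cannot help, since a stabilization kills them.
The $\Pin(2)$-equivariant ones survive. J.~Lin \cite{L} used them to show that
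one stabilization is not enough for diffeomorphisms. Kang \cite{K} showed that it
is not enough for contractible manifolds, by means of the analogous involutive
Heegaard Floer homology. An evident plan for closed manifolds is to cap off
examples of this kind and to evaluate an equivariant invariant of the result.
Involutive invariants of closed manifolds were constructed in \cite{Br}.

In this paper we establish limits to this plan on the Seiberg--Witten side. We
do not decide Wall's problem itself: our theorems say that certain invariants
agree, not that the manifolds are diffeomorphic.

\medskip
\noindent{\bf The Difference Class}
\smallskip

Let $X$ and $X'$ be closed spin 4-manifolds with $b_1=0$ and with the same $b^+$
and signature. The expected dimension of their moduli spaces is
\[
d=-\tfrac14(2\chi+3\sigma).
\]
No $\Pin(2)$-equivariant perturbation removes the reducible solution, but it is
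the same for $X$ and $X'$ and cancels when one subtracts. What remains is a
bordism class $\delta(X,X')$ of $d$-dimensional manifolds with a
$\Pin(2)$-bundle and a twisted framing. It vanishes if and only if the
$\Pin(2)$-equivariant Bauer--Furuta invariants $\BF(X)$ and $\BF(X')$ are equal.
Its Hurewicz images are the differences of the numerical invariants which one
obtains by integrating over the moduli space modulo charge conjugation. For
$d=0$ it is half the difference of the ordinary Seiberg--Witten invariants.

\medskip
\noindent{\bf Homology and K-theory}
\smallskip

We prove, with no restriction on $d$, that after one stabilization the difference
class vanishes in every complex oriented homology theory (Theorem \ref{MU}). This
includes mod 2 homology and complex K-theory. After three stabilizations it
vanishes in real K-theory (Theorem \ref{KO}).

There is a corresponding statement in Floer theory. Two spin fillings of a
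rational homology sphere have a difference class in its $\Pin(2)$-equivariant
Floer homology. After one stabilization this class is annihilated by every spin
cap with $b_1=0$ (Theorem \ref{Floer}). Thus a pairing in equivariant Floer
homology cannot carry out the above plan.

\medskip
\noindent{\bf The Full Invariant}
\smallskip

Suppose that $X$ is a connected sum of any number of manifolds, each with
$2\chi+3\sigma\ge-8$. We show that $\BF(X\#(S^2\times S^2))$ is given by an
explicit formula in $b^+$ and $\sigma$ (Theorem \ref{main}). The
$3/2$-conjecture (see \cite{GS}) predicts $2\chi\ge3|\sigma|$ for irreducible
simply connected spin 4-manifolds. It follows that the invariant $\BF$ can give a
negative answer to Wall's problem only if this conjecture fails, and fails by a
definite margin (Corollary \ref{three-halves}).

For arbitrary $X$ and $X'$ we show that $|\sigma|/16+4$ stabilizations make the
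invariants equal (Theorem \ref{linear}). There are two limits to what homotopy
theory alone can give. The constant $-8$ cannot be replaced by $-12$ (Proposition
\ref{low}), and the number $|\sigma|/16+4$ cannot be replaced by a constant
(Appendix A). The classes which show this are abstract, and we do not know whether
they come from manifolds.

\medskip
\noindent{\bf Earlier Work}
\smallskip

The closest results are those of Baraglia \cite{Ba} and Qiu \cite{Q}. Baraglia
computed the mod 2 Seiberg--Witten invariants of spin structures. The difference
class retains more than these, as the case $d=0$ shows. Qiu proved that the
families invariant cannot detect homologically trivial diffeomorphisms after two
stabilizations when $2\chi+3\sigma\ge-4$.

The device of lifting a class to the free part of the action is used by Lin and
Mukherjee \cite{LM}. Thom spectra over $B\Pin(2)$ and their cell structures are
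central in the work of Hopkins, Lin, Shi and Xu \cite{HLSX}. Low-dimensional
$\Pin(2)$-equivariant homotopy groups were studied by Schmidt \cite{S}, and we
claim no novelty for the individual groups in Section 4. Our conventions are
those of Liu and Qin \cite{LQ}.

\section{Preliminaries}

Let $\T\subset\mathbb C$ be the unit circle and
$G=\Pin(2)=\T\cup j\T\subset\HH$. The group $G$ acts on $\HH$ by left
multiplication and on $\tR=\R$ through $G/\T=\{\pm1\}$. Its adjoint
representation is $\tR$. We write $S(V)$ for the unit sphere of a representation
and $S^V$ for its one-point compactification. The symbol $[A,B]^G$ denotes
equivariant homotopy classes, stabilized with respect to $\R$, $\tR$ and $\HH$.
The stable Hopf map is denoted by $\eta$.

\begin{definition}
For integers $k$ and $l\ge0$ we set
\[
\Pi(k,l)=[S^{k\HH},S^{l\tR}]^G,\qquad d=d(k,l)=4k-l-1 .
\]
For $k<0$ this means $[S^0,S^{l\tR\oplus|k|\HH}]^G$. The inclusions of $S^0$ in
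$S^{\tR}$ and $S^{\HH}$ are denoted by $a\in\Pi(0,1)$ and $u\in\Pi(-1,0)$.
\end{definition}

The smash product gives bilinear associative pairings
$\Pi(k,l)\times\Pi(k',l')\to\Pi(k+k',l+l')$. Let $\rho$ be the automorphism of
$\Pi(k,l)$ given by a reflection of $l\tR$, where $l\ge1$.

\begin{lemma}\label{comm}
The product is commutative up to $\rho$, and $\rho(ax)=ax$ for every $x$.
\end{lemma}

\begin{proof}
Exchanging two factors permutes copies of $\HH$ and of $\tR$. The groups of
equivariant isometries of $n\HH$ and $n\tR$ are $Sp(n)$ and $O(n)$. The first is
connected and the second has two components. This proves the first claim, and
shows that $\rho$ does not depend on the reflection. For the second claim, reflect
the coordinate which belongs to $a$.
\end{proof}

\begin{lemma}\label{fixed}
Let $V$ be a sum of copies of $\R$, $\tR$ and $\HH$. An element of $[S^0,S^V]^G$
or of $[S^0,S^V]^{\T}$ is determined by its restriction to the $\T$-fixed sets.
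\end{lemma}

\begin{proof}
Represent it by a map $S^W\to S^{W\oplus V}$. The source is obtained from its
$\T$-fixed set by attaching free cells $G\times D^i$, respectively $\T\times D^i$,
with $i<\dim W$. The obstruction to extending a homotopy over such a cell lies in
$\pi_i(S^{W\oplus V})=0$.
\end{proof}

In particular $[S^0,S^i]^{\T}=0$ for $i>0$, and $[S^0,S^0]^{\T}=\Z$ is generated
by the identity.

\begin{definition}
A class $\beta\in\Pi(k,l)$ is \emph{normalized} if $k\ge0$ and $u^k\beta=a^l$, or
if $k\le0$ and $\beta=u^{-k}a^l$.
\end{definition}

Henceforth all 4-manifolds are smooth, connected and oriented, carry a spin
structure, and have $b_1=0$. A closed one has \emph{type} $(k,l)$ if
$\sigma=-16k$ and $b^+=l$. Then $2\chi+3\sigma=-4d(k,l)$. We recall two known
theorems.

\begin{theorem}[\cite{Fu,BF,B}; see also \cite{L}]\label{BF}
Let $X$ be closed of type $(k,l)$. The monopole map and an orientation of
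$H^+(X)$ determine a normalized class $\BF(X)\in\Pi(k,l)$. With the product
orientation, $\BF(X_1\#X_2)=\BF(X_1)\,\BF(X_2)$.
\end{theorem}

The normalization comes from Lemma \ref{fixed}, because the monopole map is a
linear injection on the $\T$-fixed set. Everything below holds for all choices of
the orientations. As $S^2\times S^2$ has type $(0,1)$, its invariant is $a$.
Writing $X_m=X\#m(S^2\times S^2)$ and $\kappa=\BF(K3)\in\Pi(1,3)$, we have
\begin{equation}\label{basic}
\BF(X_m)=a^m\BF(X),\qquad u\kappa=a^3 .
\end{equation}

\begin{theorem}[\cite{Fu,HLSX}]\label{HLSX}
For $k\ge1$, a normalized class in $\Pi(k,l)$ exists if and only if $l\ge L(k)$.
Here $L(1)=3$, and for $k\ge2$
\[
L(k)=\begin{cases}
2k+2,& k\equiv1,2,5,6 \pmod 8,\\
2k+3,& k\equiv3,4,7 \pmod 8,\\
2k+4,& k\equiv0 \pmod 8.
\end{cases}
\]
\end{theorem}

We shall use only that $L(k)=3k$ for $k\le3$, and that $2k+1\le L(k)\le2k+4$.

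\section{The difference class}

In this section and the next two we assume $k\ge1$. For $k\le0$ there is only one
normalized class, and hence nothing to compare. Consider the cofiber sequence
\[
S(k\HH)_+\xrightarrow{\ c\ }S^0\xrightarrow{\ u^k\ }S^{k\HH}
\xrightarrow{\ \partial\ }\Sigma S(k\HH)_+ .
\]
Setting $D(k,l)=[\Sigma S(k\HH)_+,S^{l\tR}]^G$, we obtain an exact sequence
\begin{equation}\label{exact}
[S^1,S^{l\tR}]^G\xrightarrow{\ c^*\ }D(k,l)\xrightarrow{\ \partial^*\ }\Pi(k,l)
\xrightarrow{\ u^k\ }\Pi(0,l),
\end{equation}
whose maps commute with multiplication by $a$.

\begin{lemma}\label{torsor}
If $\Pi(k,l)$ contains a normalized class $\beta$, then $\partial^*$ is injective,
and the normalized classes form the coset $\beta+\partial^*D(k,l)$.
\end{lemma}

\begin{proof}
By \eqref{exact} it suffices to show $c^*=0$. The cofiber of $a$ is
$\Sigma(G/\T)_+$. This gives, for $i\ge1$, an exact sequence
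\[
[S^1,S^{(i-1)\tR}]^G\xrightarrow{\ a\ }[S^1,S^{i\tR}]^G\longrightarrow
[S^1,S^i]^{\T}\longrightarrow[S^0,S^{(i-1)\tR}]^G .
\]
For $i\ge2$ the third group is zero. For $i=1$ it is $\Z$, and the last map is the
transfer. The transfer is injective, since it sends the identity to a map of
degree 2. Thus the first map is onto for every $i$, and each element of
$[S^1,S^{l\tR}]^G$ has the form $a^ly$ with $y\in[S^1,S^0]^G$. Its image under
$c^*$ is the product of $y$ and $a^l\circ c=\beta\circ u^k\circ c=0$.
\end{proof}

\begin{definition}
For closed $X,X'$ of type $(k,l)$, the \emph{difference class} is the unique
$\delta(X,X')\in D(k,l)$ with $\partial^*\delta(X,X')=\BF(X)-\BF(X')$.
\end{definition}

By \eqref{basic},
\begin{equation}\label{stab}
\delta(X_m,X'_m)=a^m\delta(X,X').
\end{equation}

Next we remove the equivariance. The quotient $B_k=S(k\HH)/G$ is a closed manifold
of dimension $4k-2$, doubly covered by $\mathbb{CP}^{2k-1}$. Let $\lambda$ and
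$\xi$ be the real vector bundles on it associated with $\tR$ and $\HH$, and put
$Q=w_1(\lambda)$. The tangent lines to the orbits give the adjoint bundle, so
\begin{equation}\label{tangent}
TB_k\oplus\lambda\oplus\R\cong k\xi .
\end{equation}
Let $T(k,l)$ be the Thom spectrum of the virtual bundle $(l+1)\lambda-k\xi$ over
$B_k$. Its bottom cell has dimension $-d$.

\begin{lemma}\label{Thom}
There are isomorphisms $D(k,l)\cong\pi_0T(k,l)$. Under them, multiplication by $a$
is induced by the map $T(k,l)\to T(k,l+1)$ which comes from the inclusion
$(l+1)\lambda\subset(l+2)\lambda$.
\end{lemma}

\begin{proof}
Since $G$ acts freely on $S(k\HH)$, a $G$-map
$S(k\HH)_+\wedge S^{\R\oplus W}\to S^{l\tR\oplus W}$ is the same as a fiberwise
map between the associated sphere bundles over $B_k$. Stably, $D(k,l)$ is
therefore the zeroth cohomotopy group of the Thom spectrum of $\R-l\lambda$. By
Atiyah duality \cite{A} and \eqref{tangent}, the dual of this spectrum is the Thom
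spectrum of
\[
l\lambda-\R-TB_k=(l+1)\lambda-k\xi .
\]
Both steps are natural for inclusions of vector bundles.
\end{proof}

Thus an element of $D(k,l)$ is a bordism class of closed $d$-manifolds $M\to B_k$
with a stable isomorphism $TM\oplus(l+1)\lambda\cong k\xi$. A stabilization
replaces $M$ by the zero set of a generic section of $\lambda$. In mod 2 homology
this is the cap product with $Q$.

Let $P_n$ be the suspension spectrum of $\mathbb{RP}^{n+2}/\mathbb{RP}^{n-1}$,
which is the Thom space of $n$ times the tautological line bundle over
$\mathbb{RP}^2$.

\begin{lemma}\label{filt}
The submanifolds $B_1\subset\dots\subset B_k$ define a filtration of $T(k,l)$,
compatible with $a$, whose successive quotients are
\[
\Sigma^{4i-4k}P_{l+1},\qquad 0\le i<k .
\]
The $i$-th quotient has cells in dimensions $4i-d$, $4i-d+1$ and $4i-d+2$.
\end{lemma}

\begin{proof}
The projection $B_k\to S(k\HH)/Sp(1)=\mathbb{HP}^{k-1}$ is a bundle with fiber
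$\mathbb{RP}^2$, and $B_{i+1}$ is the preimage of $\mathbb{HP}^i$. The bundle
$\xi$ is pulled back from the base, because the representation $\HH$ extends to
$Sp(1)$. The bundle $\lambda$ is tautological on each fiber. Now pull everything
back to the $4i$-cell of the base.
\end{proof}

\begin{remark}\label{SW}
Let $l\ge3$ be odd and $d\ge0$. Restriction to $\T$ maps $D(k,l)$ to the stable
cohomotopy group $\pi^{l-1}(\mathbb{CP}^{2k-1})$. By
\cite[Propositions 3.3 and 3.4]{BF}, the image of $\delta(X,X')$ in
$H^{l-1}(\mathbb{CP}^{2k-1};\Z)=\Z$ is $\pm(\SW(X)-\SW(X'))$, where $\SW$ is the
ordinary invariant of the spin structure. Already for homotopy K3 surfaces this
number can be nonzero \cite{FS}.
\end{remark}

\section{Low dimensions}

\begin{lemma}\label{cells}
The spectrum $P_n$ has one cell in each of the dimensions $n$, $n+1$, $n+2$.

{\rm(1)} For odd $n$, its $(n+1)$-skeleton is $S^n\cup_2e^{n+1}$. The top cell is
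attached trivially if $n\equiv1\pmod4$, and by $\eta$ to the bottom cell if
$n\equiv3\pmod4$. The nonzero integral homology groups are $H_n=\Z/2$ and
$H_{n+2}=\Z$.

{\rm(2)} For even $n$, its $(n+1)$-skeleton is $S^n\vee S^{n+1}$. The top cell is
attached by $(0,2)$ if $n\equiv0\pmod4$, and by $(\eta,2)$ if $n\equiv2\pmod4$.
The nonzero integral homology groups are $H_n=\Z$ and $H_{n+1}=\Z/2$.
\end{lemma}

\begin{proof}
The $q$-cell of a real projective space is attached to the $(q-1)$-cell with
degree $1+(-1)^q$. We have $\pi_{n+1}(S^n\cup_2e^{n+1})=\Z/2$ and
$\pi_{n+1}(S^n\vee S^{n+1})=\Z/2\oplus\Z$, where $\Z/2$ is generated by $\eta$ on
the bottom cell. This component of the attaching map is detected by $Sq^2$. On the
Thom class $U$ we have $Sq^2U=\binom n2Q^2U$, which is nonzero exactly for
$n\equiv2,3\pmod4$.
\end{proof}

The point of the following computation is that $n=l+1$ and $d$ are not
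independent. As the Dirac index is quaternionic, $n\equiv-d\pmod4$.

\begin{proposition}\label{low}
We have
\[
D(k,l)\cong\begin{cases}
0,& d<0,\\
\Z,& d=0,\\
0,& d=1,\\
\Z/2,& d=2.
\end{cases}
\]
The map $a:D(k,l)\to D(k,l+1)$ is zero for $d\le2$. For $d=3$ it is nonzero, but
$a^2D(k,l)=0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{Thom} and \ref{filt}, the first stage of the filtration gives a map
\[
\pi_{n+d}(P_n)\longrightarrow D(k,l),\qquad n=l+1 .
\]
It is an isomorphism for $d\le2$, since all the other cells have dimension at
least $4-d\ge2$. The cases $d\le0$ follow from the Hurewicz theorem.

For $d=1$ we have $n\equiv3\pmod 4$. The top cell kills the generator of
$\pi_{n+1}(S^n\cup_2e^{n+1})$, so $\pi_{n+1}(P_n)=0$.

For $d=2$ we have $n\equiv2\pmod 4$. The attaching map $(\eta,2)$ has infinite
order. Hence $\pi_{n+2}(P_n)$ is the quotient of
$\pi_{n+2}(S^n\vee S^{n+1})=\Z/2\oplus\Z/2$ by
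$(\eta,2)\circ\eta=(\eta^2,0)$. It has order two and is generated by $(0,\eta)$.

Multiplication by $a$ lowers $d$ by one. For $d\le2$ its source or its target is
therefore zero. For $d=3$ the target of $a^2$ is zero.

It remains to show $a\ne0$ for $d=3$. Here $n\equiv1\pmod 4$, so there is a map
$f:S^{n+2}\to P_n$ of degree one on the top cell. The map $a:P_n\to P_{n+1}$ pulls
$QU$ back to $Q^2U$, and so it is an isomorphism on mod 2 homology in degree
$n+2$. Hence $af$ is represented by
$(\epsilon\eta,r)\in\pi_{n+2}(S^{n+1}\vee S^{n+2})$, with $\epsilon\in\{0,1\}$ and
$r$ odd. Then $af\eta=(\epsilon\eta^2,\eta)$, which by the case $d=2$ is the
generator of $D(k,l+1)$.
\end{proof}

The intersection form of $\#4K3$ has type $(4,12)$ and $d=3$. By Lemma
\ref{torsor}, there are two normalized classes of this type which remain
different after multiplication by $a$.

\section{Complex bordism and real K-theory}

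We now allow arbitrary $d$.

\begin{definition}
For a ring spectrum $E$, let $\delta_E(X,X')\in E_0T(k,l)$ be the Hurewicz image of
$\delta(X,X')$.
\end{definition}

For example, let $E=H\F$ and let $M\to B_k$ represent $\delta(X,X')$. Then
$\delta_E(X,X')$ is the collection of all numbers $\langle x,[M]\rangle$ with
$x\in H^d(B_k;\F)$, including those which involve $Q$.

\begin{lemma}\label{parity}
The group $MU_0T(k,l)$ is zero for even $l$ and torsion free for odd $l$.
\end{lemma}

\begin{proof}
Recall that $MU_*$ is free abelian and concentrated in even degrees. Let $l$ be
even. By Lemmas \ref{filt} and \ref{cells}, the integral homology of $T(k,l)$ lies
in odd degrees. Hence the Atiyah--Hirzebruch spectral sequence vanishes in total
degree zero.

Let $l$ be odd. The dimensions of cells in different quotients of the filtration
differ by at least two. So the homology of $T(k,l)$ is the sum of the homologies of
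the quotients. It is free in even degrees and torsion in odd degrees. In the
spectral sequence, the terms of odd total degree are thus torsion. By induction on
the page, no nonzero differential enters a term of even total degree, and these
terms remain torsion free. Hence $MU_0T(k,l)$ is torsion free.
\end{proof}

\begin{theorem}\label{MU}
Let $X,X'$ be closed and of the same type, and let $E$ be a complex oriented ring
spectrum. Then $\delta_E(X_m,X'_m)=0$ for all $m\ge1$.
\end{theorem}

\begin{proof}
The unit of $E$ factors through $MU$, so we may take $E=MU$. One of $l$ and $l+1$
is even. By Lemma \ref{parity}, the map $MU_0T(k,l)\to MU_0T(k,l+1)$ is zero. Now
apply \eqref{stab}, Lemma \ref{Thom} and the naturality of the Hurewicz map.
\end{proof}

\begin{theorem}\label{KO}
Let $X,X'$ be closed of type $(k,l)$. Define $m_0\in\{0,1,2,3\}$ by
$l+m_0\equiv2\pmod4$. Let $E$ be connective or periodic real K-theory. Then
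$\delta_E(X_m,X'_m)=0$ for all $m\ge m_0$.
\end{theorem}

\begin{proof}
By naturality it suffices to prove $ko_0T(k,l)=0$ when $l\equiv2\pmod4$. In this
case $d\equiv1\pmod 4$, and Lemma \ref{cells} gives $P_{l+1}\simeq\Sigma^{l+1}C$,
where $C$ is the cofiber of twice the inclusion $S^0\to S^0\cup_\eta e^2$. By
Wood's theorem, $ko\wedge(S^0\cup_\eta e^2)\simeq ku$, and the inclusion induces
the complexification $\mathbf c$. We get an exact sequence
\[
ku_q\longrightarrow ko_q(C)\longrightarrow ko_{q-1}
\xrightarrow{\ 2\mathbf c\ }ku_{q-1}.
\]
For $q\equiv1\pmod4$ the first group is zero and the last map is injective. So
$ko_q(C)=0$ for these $q$. Consequently
$ko_0(\Sigma^{4i-4k}P_{l+1})=ko_{d-4i}(C)=0$ for every $i$, and Lemma \ref{filt}
finishes the proof.
\end{proof}

The recent simple type theorem of He, Li and Wang (\cite{HLW}, as stated in
\cite[Theorem 2.1]{LQ}) says that a closed 4-manifold with $b^+>1$ has zero
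Seiberg--Witten invariant in every $spin^c$ structure of positive expected
dimension. We use it only for the following supplement.

\begin{corollary}
If $d\ne0$, then Theorem \ref{MU} also holds for $m=0$.
\end{corollary}

\begin{proof}
We may assume that $d>0$ and that $l$ is odd. Theorem \ref{HLSX} gives $l\ge3$, so
$\SW(X)=\SW(X')=0$. Pull-back along $\mathbb{CP}^{2k-1}\to B_k$ is injective on
cohomology with twisted rational coefficients. By Remark \ref{SW}, the class
$\delta(X,X')$ therefore vanishes rationally, i.e.\ it is torsion. Its image in the
torsion free group $MU_0T(k,l)$ is zero.
\end{proof}

\section{Equivariant Floer homology}

Let $Y$ be a rational homology sphere with a spin structure. We recall from
\cite{M1,M2} that the Floer spectrum $\SWF(Y)$ is a formal suspension, by a
rational multiple of $\HH$ and an integer multiple of $\tR$, of a finite
$G$-complex. The $\T$-fixed set of this complex is a sphere, and $G$ acts freely
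elsewhere. One has $\SWF(S^3)=S^0$. A spin cobordism $W$ from $Y_0$ to $Y_1$ with
$b_1=0$ induces a stable $G$-map
\[
\Psi(W):\Sigma^{-\frac{\sigma(W)}{16}\HH}\,\SWF(Y_0)\longrightarrow
\Sigma^{b^+(W)\tR}\,\SWF(Y_1),
\]
which comes from a linear injection on the $\T$-fixed sets.

Let $W,W'$ have boundary $Y$, the same signature, and the same $b^+=b$. Put
$F=\Sigma^{\frac{\sigma(W)}{16}\HH}\,\SWF(Y)$. We have two maps
\[
\Psi(W),\Psi(W'):S^0\longrightarrow\Sigma^{b\tR}F ,
\]
and we choose the identifications so that they agree on the fixed sets. The
spectrum $S^{\infty\HH}\wedge\Sigma^{b\tR}F$ is contractible when the action is
forgotten. So, as in Lemma \ref{fixed}, the two maps become homotopic in it. By the
cofiber sequence $EG_+\to S^0\to S^{\infty\HH}$, their difference lifts to a map
\[
\Delta:S^0\longrightarrow EG_+\wedge\Sigma^{b\tR}F .
\]
We fix any such lift and pass to a complete universe. There we have the natural
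Adams isomorphism \cite{LMS}
\begin{equation}\label{Adams}
\pi_0^G(EG_+\wedge Z)\cong\pi_0(EG_+\wedge_G\Sigma^{\tR}Z).
\end{equation}

\begin{definition}
The \emph{relative difference class} $[\Delta]\in\widetilde H^G_{-b-1}(F;\F)$ is
the image of $\Delta$ under \eqref{Adams}, the Hurewicz map and the Thom
isomorphism.
\end{definition}

Up to a shift in degree, $\widetilde H^G_*(F;\F)$ is the $\Pin(2)$-equivariant
Floer homology of $Y$. Stabilizing $W$ and $W'$ replaces $\Delta$ by $a\Delta$, and
$[\Delta]$ by $Q\cap[\Delta]$.

\begin{theorem}\label{Floer}
Let $N$ be a spin 4-manifold with $b_1=0$ and boundary $-Y$. Then the map which $N$
induces on equivariant Floer homology satisfies
\[
\Psi(N)_*\bigl(Q\cap[\Delta]\bigr)=0 .
\]
\end{theorem}

\begin{proof}
Let $(k,l)$ be the type of $W\cup_YN$. After suspension, $\Psi(N)$ is a map
$\Sigma^{b\tR}F\to S^{l\tR-k\HH}$. By \eqref{Adams}, $\Psi(N)\Delta$ is an element
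of $\pi_0$ of the Thom spectrum $T_\infty(k,l)$ of $(l+1)\lambda-k\xi$ over
$BG=\bigcup_iB_i$. The class in the theorem is the mod 2 Hurewicz image of
$a\Psi(N)\Delta\in\pi_0T_\infty(k,l+1)$.

Lemma \ref{filt} holds for $T_\infty(k,l)$, for every integer $k$, with $i$ running
over all nonnegative integers. As in Lemma \ref{parity}, it follows that
$MU_0T_\infty(k,l)=0$ for even $l$. Hence $a\Psi(N)\Delta$ has zero image in
complex bordism, whatever the parity of $l$. The mod 2 Hurewicz map factors
through complex bordism.
\end{proof}

The argument does not show that $Q\cap[\Delta]$ is itself zero. It uses that the
target of $\Psi(N)$ is a representation sphere, which $F$ need not be.

\section{Invariance}

For $l\ge\max(0,3k)$ we define a normalized class
\[
\beta_0(k,l)=\begin{cases}
a^{l-3k}\kappa^k,& k\ge0,\\
a^lu^{-k},& k\le0 .
\end{cases}
\]
For $k\ge0$ it is the invariant of the connected sum of $k$ copies of $K3$ and
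$l-3k$ copies of $S^2\times S^2$.

\begin{theorem}\label{main}
Let $X=Z_1\#\cdots\#Z_r$ be closed of type $(k,l)$, and assume that
$2\chi(Z_i)+3\sigma(Z_i)\ge-8$ for every $i$. Then $l\ge3k$ and
\[
\BF\bigl(X\#(S^2\times S^2)\bigr)=\beta_0(k,l+1).
\]
\end{theorem}

The hypothesis on $Z_i$ is topological. It holds when $\sigma(Z_i)\ge0$, and when
$Z_i$ is homeomorphic to a symplectic manifold or to an Einstein manifold. The
expected dimension for $X$ itself can be arbitrarily large. We need two lemmas.

\begin{lemma}\label{piece}
Let $Z$ be closed of type $(k,l)$ with $d\le2$. Then $l\ge3k$ and
$a\,\BF(Z)=a\,\beta_0(k,l)$.
\end{lemma}

\begin{proof}
For $k\le0$ this is the normalization. For $1\le k\le3$ the inequality follows from
Theorem \ref{HLSX}, and for $k\ge3$ we have $l\ge4k-3\ge3k$. For $k\ge1$ the
difference $\BF(Z)-\beta_0(k,l)$ lies in $\partial^*D(k,l)$, which is annihilated by
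$a$ according to Proposition \ref{low}.
\end{proof}

\begin{lemma}\label{product}
We have $a\,\beta_0(k,l)\,\beta_0(k',l')=a\,\beta_0(k+k',l+l')$.
\end{lemma}

\begin{proof}
Since a factor $a$ is present, Lemma \ref{comm} allows us to reorder freely. The
claim is clear if $k$ and $k'$ have the same sign. Otherwise let $k>0>k'$ and
$s=\min(k,-k')$. Using $u\kappa=a^3$ exactly $s$ times, we find that the left side
is
\[
a^{\,1+l+l'-3(k-s)}\,\kappa^{k-s}\,u^{-k'-s}.
\]
One of the last two exponents is zero, and this is the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_i$ have type $(k_i,l_i)$. By Lemma \ref{piece} we have $l_i\ge3k_i$, and so
$l\ge3k$. By Theorem \ref{BF}, the invariant in question is
\[
a\,\BF(Z_1)\cdots\BF(Z_r).
\]
Move the factor $a$ next to $\BF(Z_i)$, and use Lemma \ref{piece} to replace
$\BF(Z_i)$ by $\beta_0(k_i,l_i)$. The factor $a$ is still there afterwards, so this
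can be done for each $i$ in turn. By Lemma \ref{product}, the result is
$a\,\beta_0(k,l)=\beta_0(k,l+1)$.
\end{proof}

A closed simply connected 4-manifold is called \emph{irreducible} if in every
decomposition as a connected sum of two manifolds, one summand is a homotopy
sphere.

\begin{corollary}\label{three-halves}
Let $X,X'$ be closed simply connected spin 4-manifolds with the same intersection
form, and suppose that
\[
\BF\bigl(X\#(S^2\times S^2)\bigr)\ne\BF\bigl(X'\#(S^2\times S^2)\bigr).
\]
Then one of them has an irreducible summand $Z$ with
\[
2\chi(Z)+3\sigma(Z)\le-12\qquad\text{and}\qquad\sigma(Z)\le-64 .
\]
In particular, the $3/2$-conjecture would be false.
\end{corollary}

\begin{proof}
By induction on $b_2$, both manifolds are finite connected sums of irreducible
ones. These are spin and simply connected. By Theorem \ref{main}, one of them has
$d\ge3$, which is the first inequality. Its type satisfies $0\le l\le4k-4$. Since
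$L(k)=3k>4k-4$ for $1\le k\le3$, we have $k\ge4$.
\end{proof}

Finally, we drop the hypothesis on the summands.

\begin{theorem}\label{linear}
Let $X,X'$ be closed and of the same type $(k,l)$. If $d<0$ or $d=1$, then
$\BF(X)=\BF(X')$. If $d\ge0$, then $\BF(X_m)=\BF(X'_m)$ for all $m\ge d/2+5$. In
particular, this equality always holds for $m\ge|\sigma|/16+4$.
\end{theorem}

\begin{proof}
We may assume $k\ge1$. The first claim follows from Proposition \ref{low}.

Let $d=4s+r$ with $s\ge0$ and $0\le r\le3$, and put $x=\BF(X)-\BF(X')$. Since
$l\ge3$, we have $k-s\ge1$. The classes $u^s\BF(X)$ and $u^s\BF(X')$ are normalized
elements of $\Pi(k-s,l)$, and $d(k-s,l)=r$. By Proposition \ref{low},
\[
a^{e_r}u^sx=0,\qquad\text{where }(e_0,e_1,e_2,e_3)=(1,0,1,2).
\]
Theorem \ref{HLSX} provides $\gamma\in\Pi(s,2s+4)$ with $u^s\gamma=a^{2s+4}$; for
$s=0$ we take $\gamma=a^4$. Multiplying by $\gamma$ and using Lemma \ref{comm}, we
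obtain
\[
a^{2s+4+e_r}x=0 .
\]
In each of the four cases, $2s+4+e_r\le d/2+5$. The last claim follows because
$l\ge2k+1$ implies $d/2+5\le k+4$.
\end{proof}

\appendix
\section{Formal differences of long lifetime}

In this appendix we show that the uniform bounds of Section 5 have no analogue for
arbitrary normalized classes in stable homotopy, even for types which satisfy the
$11/8$-inequality $l\ge3k$.

We use the Segal conjecture, proved by Carlsson \cite{C}, in its pro-group form
\cite{AHJM}. It has the following consequence. Let $\Gamma$ be a finite group, $I$
the augmentation ideal of its Burnside ring, and $V$ a representation. If an
element of $[S^1,S^V]^\Gamma$ vanishes on $\Sigma K_+$ for every finite skeleton
$K$ of $E\Gamma$, then it lies in $I\cdot[S^1,S^V]^\Gamma$.

\begin{lemma}\label{Segal}
For every $m\ge1$ there is an $s\ge1$ such that $a^m:D(s,0)\to D(s,m)$ is nonzero.
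\end{lemma}

\begin{proof}
Let $\Gamma\cong\Z/4$ be the subgroup of $G$ generated by $j$. Every irreducible
real representation of $\Gamma$ occurs in $\R\oplus\tR\oplus\HH$, and the spheres
$S(s\HH)$ are skeleta which exhaust $E\Gamma$.

Taking $\Gamma$-fixed points gives a homomorphism
\[
\varphi:[S^1,S^{m\tR}]^\Gamma\longrightarrow\pi_1^{\mathrm{st}}=\Z/2
\]
with $\varphi(a^m\eta)=\eta\ne0$. A finite $\Gamma$-set $A$ acts on the target by
$|A^\Gamma|$, and $|A^\Gamma|\equiv|A|\pmod2$. Hence $\varphi$ vanishes on
$I\cdot[S^1,S^{m\tR}]^\Gamma$.

It follows that $a^m\eta$ is nonzero on $\Sigma S(s\HH)_+$ for some $s$, as a
$\Gamma$-map and therefore as a $G$-map. This restriction is $a^m$ times the element
$c^*\eta\in D(s,0)$.
\end{proof}

\begin{proposition}
For every $m\ge1$ there are $k\ge1$, $l\ge3k$ and normalized classes
$\beta,\beta'\in\Pi(k,l)$ with $a^m\beta\ne a^m\beta'$.
\end{proposition}

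\begin{proof}
Choose $s$ by Lemma \ref{Segal}. The stable fiber homotopy classes of virtual
bundles of rank zero over $B_s$ form a finite group \cite{A}. So there is an integer
$N\ge3s$ for which $N(4\lambda-\xi)$ is stably fiber homotopy trivial over $B_s$.
Put $k=s+N$ and $l=4N$. Then $l\ge3k$, and for every $t\ge0$
\[
(l+t+1)\lambda-k\xi=\bigl((t+1)\lambda-s\xi\bigr)+N(4\lambda-\xi).
\]
A choice of trivialization thus identifies the part of $T(k,l+t)$ over $B_s$ with
$T(s,t)$, compatibly with $a$. By Lemma \ref{Thom} we obtain a commutative square
\[
\begin{array}{ccc}
D(s,0)&\xrightarrow{\ a^m\ }&D(s,m)\\[2pt]
\downarrow&&\downarrow\\[2pt]
D(k,l)&\xrightarrow{\ a^m\ }&D(k,l+m).
\end{array}
\]
By Lemma \ref{filt}, the cells of $T(k,l+m)$ which do not lie over $B_s$ have
dimension at least $4s-4k+l+m+1=m+1\ge2$. So the right vertical map is an
isomorphism. Hence some $\delta\in D(k,l)$ satisfies $a^m\delta\ne0$.

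Put $\beta=\beta_0(k,l)$ and $\beta'=\beta+\partial^*\delta$. Both are normalized,
and $a^m\beta'-a^m\beta=\partial^*(a^m\delta)$ is nonzero by Lemma \ref{torsor}.
\end{proof}

\end{document}
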